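\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}{\setminus}

\title[Conjugacy classes in Iwahori--Hecke algebras]
{The algebra of conjugacy classes in Iwahori--Hecke algebras, and marked strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this note we extend the convolution formula of Ivanov and Kerov
\cite[Theorem 7.1]{IK} from symmetric groups to Iwahori--Hecke algebras. We
prove that its coefficients remain non-negative, and we find exactly which of
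them are non-zero.

Let $H_n$ be the $\mathbb Z[\xi]$-algebra generated by $T_1,\dots,T_{n-1}$
subject to the braid relations and to $T_i^2=1+\xi T_i$. Its centre has the
Geck--Rouquier basis $\Gamma_\la$, $\la\vdash n$, which turns into the basis
of class sums of $\Sy_n$ at $\xi=0$. For a partition $\rho$, let $\rho'_j$ be
the number of parts $\ge j$, let $m_1(\rho)$ be the number of parts equal to
$1$, and let $\bar\rho$ consist of the remaining parts. As in \cite{IK}, $\rho$
is \emph{proper} if $\rho=\bar\rho$. Put
\[
r(\rho)=|\rho|-\ell(\rho),\qquad d(\rho)=r(\rho)+m_1(\rho)=|\rho|-\rho'_2,
\]
and define the normalized classes
\begin{equation}\label{defA}
A_{\rho;n}=\binom{n-|\bar\rho|}{m_1(\rho)}\Gamma_{\rho;n},\qquad
\Gamma_{\rho;n}=\Gamma_{\rho\cup1^{n-|\rho|}};
\end{equation}
both elements are zero if $|\rho|>n$. Our main result, Theorem \ref{main}, is
that
\begin{equation}\label{conv}
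A_{\si;n}\,A_{\tau;n}=\sum_\rho g^\rho_{\si,\tau}(\xi)\,A_{\rho;n},
\end{equation}
where the $g^\rho_{\si,\tau}$ are polynomials with non-negative integer
coefficients which do not depend on $n$, and that $g^\rho_{\si,\tau}\ne0$ if
and only if
\begin{equation}\label{adm}
\begin{gathered}
|\rho|\ge\max(|\si|,|\tau|),\qquad r(\rho)\le r(\si)+r(\tau),\qquad
d(\rho)\le d(\si)+d(\tau),\\
\si'_j\le\rho'_j+r(\tau),\quad \tau'_j\le\rho'_j+r(\si)\quad
\text{for all }j\ge2.
\end{gathered}
\end{equation}
A triple $(\si,\tau,\rho)$ satisfying \eqref{adm} will be called
\emph{admissible}. The constant terms $g^\rho_{\si,\tau}(0)$ are the structure
constants of \cite{IK}.

For proper $\si,\tau,\nu$ and $n\ge|\nu|$, formula \eqref{conv} gives the
coefficient of $\Gamma_{\nu;n}$ in $\Gamma_{\si;n}\Gamma_{\tau;n}$ as
\begin{equation}\label{newton}
c^\nu_{\si,\tau}(n)=\sum_{j\ge0}g^{\nu\cup1^j}_{\si,\tau}\binom{n-|\nu|}{j}.
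\end{equation}
Francis and Wang \cite{FW} showed that $c^\nu_{\si,\tau}(n)\in\mathbb N[\xi]$
for each $n$, and that it vanishes unless $r(\nu)\le r(\si)+r(\tau)$. They
conjectured that it is a polynomial in $n$, as it is for $\xi=0$ by
\cite{FH}. M\'eliot \cite{Me} proved this by constructing an analogue of the
Ivanov--Kerov algebra, in a basis whose structure constants have both signs.
Ryba \cite{Ry} described the resulting algebra in terms of Jucys--Murphy
elements. So the existence of a finite formula \eqref{conv} over
$\mathbb Z[\xi]$ is known. What is new is the non-negativity of its
coefficients and the criterion \eqref{adm}. They yield the exact degree of
every polynomial \eqref{newton} and the exact value of $n$ at which
\eqref{conv} stabilizes.

Partial permutations have no direct counterpart in $H_n$, as is explained in
\cite{Me}. We work instead in the cocentre of $H_n$, with words in which some
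strands are marked. Inclusion--exclusion over the marked strands turns out to
be compatible with the Geck--Pfeiffer reduction of words, and this gives
positivity. Non-zero terms are then constructed by adding two strands at a
time.

We also show that \eqref{adm} describes the non-zero terms of a two-parameter
version of \eqref{conv}, defined by Macdonald polynomials. Positivity is proved
only for the Hecke specialization of that version; see Remark \ref{open}.
Finally, we list all additive filtrations of the algebra defined by
\eqref{conv}.

\section{The cocentre and the Geck--Rouquier elements}

For a composition $\al$ of $n$, cut $\{1,\dots,n\}$ into consecutive blocks of
sizes $\al_1,\al_2,\dots$. Let $T_\al$ be the product, in increasing order, of
those $T_i$ for which $i$ and $i+1$ lie in one block. We use two theorems of
Geck and Pfeiffer \cite[\S\S3.2, 8.2]{GP}.
\begin{enumerate}
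\item Every $w\in\Sy_n$ can be brought to an element of minimal length in its
conjugacy class by steps $w\mapsto s_iws_i$ that do not increase the length.
\item The cocentre $H_n/[H_n,H_n]$ is free over $\mathbb Z[\xi]$, with basis
the images of the $T_\la$, $\la\vdash n$. If $w$ has minimal length in the class
of cycle type $\la$, then $T_w$ and $T_\la$ have the same image.
\end{enumerate}
Write $[h]$ for the image of $h$. We regard it as an element of
$\mathbb Z[\xi][x_1,x_2,\dots]$ by setting
$[T_\la]=x_\la=x_{\la_1}x_{\la_2}\cdots$. Then $[h\otimes h']=[h][h']$ for the
embedding $H_a\otimes H_b\subset H_{a+b}$. We write $f\ge f'$ if all
coefficients of $f-f'$ lie in $\mathbb N[\xi]$. A monomial \emph{occurs} in $f$
if its coefficient is non-zero.

The standard trace satisfies $\tr(T_uT_w)=\delta_{uw,e}$. The Geck--Rouquier
element $\Gamma_\la$ \cite{GR} is defined by the condition that
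$\tr(\Gamma_\la h)$ is the coefficient of $x_\la$ in $[h]$. Thus the coefficient
of $\Gamma_\rho$ in a central element $z$ is $\tr(zT_\rho)$. For
$\la,\mu\vdash n$ put
$\Gamma_\la\Gamma_\mu=\sum_{\rho\vdash n}c^\rho_{\la,\mu}\Gamma_\rho$. Take a
second set of variables $y_1,y_2,\dots$. For any rearrangement $\al$ of $\rho$
we have
\begin{equation}\label{delta}
\delta(\rho):=\sum_{\la,\mu\vdash n}c^\rho_{\la,\mu}\,x_\la y_\mu
=\sum_{w\in\Sy_n}[T_\al T_w]_x\,[T_{w^{-1}}]_y,
\end{equation}
where the subscript shows which variables are used.

\section{Words with marked strands}

Draw a word $\beta$ in the letters $s_1,\dots,s_{n-1}$ as a diagram with $n$
strands. Let $[\beta]$ be the image in the cocentre of the corresponding product
of the $T_i$. A strand is \emph{closed} if it ends at the position where it
begins; we name it by this position. For a set $S$ of closed strands, let
$\beta\sm S$ be the word on $n-|S|$ strands obtained by erasing them. Given a
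set $F$ of closed strands, called \emph{marked}, put
\[
\Phi(\beta;F)=\sum_{S\subset F}(-x_1)^{|S|}\,[\beta\sm S].
\]

\begin{lemma}\label{one}
$\Phi(\beta;F)\ge0$. In particular, $[\beta]\ge0$.
\end{lemma}

\begin{proof}
Braid moves and cyclic shifts of $\beta$, with the marks carried along the
strands, preserve $\Phi$. Indeed, on each word $\beta\sm S$ they induce a move
of the same kind or no change.

These moves bring $\beta$ either to a word containing $s_is_i$, or to a reduced
word of an element of minimal length in its class. For a non-reduced word this
is Tits' theorem. For a reduced word of $w$, use fact (1) of Section 2. If
$s_iws_i\ne w$ is not longer than $w$, then $w$ has a reduced word beginning or
ending with $s_i$, and a cyclic shift gives a word for $s_iws_i$. We now use
induction on the length of $\beta$.

A word of minimal length and cycle type $\la$ has $n-\ell(\la)$ letters, so each
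letter merges two cycles. Hence its closed strands have no crossings, and
$x_1^{|S|}[\beta\sm S]=x_\la$ for all $S$. So $\Phi=x_\la$ if $F$ is empty, and
$\Phi=0$ otherwise.

Let $\beta=\beta_1s_is_i\beta_2$. Put $\beta^0=\beta_1\beta_2$ and
$\beta^1=\beta_1s_i\beta_2$. Let $F'$ consist of the marked strands not
involved in these two crossings; they remain closed in $\beta^1$. If
$S\subset F'$, the two crossings survive in $\beta\sm S$ as adjacent letters,
and $[\beta\sm S]=[\beta^0\sm S]+\xi[\beta^1\sm S]$. For all other $S$ we have
$\beta\sm S=\beta^0\sm S$. Therefore
\[
\Phi(\beta;F)=\Phi(\beta^0;F)+\xi\,\Phi(\beta^1;F')\ge0.\qedhere
\]
\end{proof}

Now let $\beta,\gamma$ be two words on $n$ strands, and let the strands at the
positions of $F$ be closed in both. Put
\[
\Psi(\beta,\gamma;F)=\sum_{I\subset F}(-x_1y_1)^{|I|}\,
[\beta\sm I]_x\,[\gamma\sm I]_y.
\]

\begin{lemma}\label{two}
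$\Psi(\beta,\gamma;F)\ge0$. If $\beta=\beta_1s_is_i\beta_2$ and the strands
involved in these two crossings are not marked, then
$\Psi(\beta,\gamma;F)\ge\xi\,\Psi(\beta_1s_i\beta_2,\gamma;F)$.
\end{lemma}

\begin{proof}
M\"obius inversion gives
$x_1^{|I|}[\beta\sm I]=\sum_{I\subset S\subset F}x_1^{|S|}\Phi(\beta\sm S;F\sm S)$,
and similarly for $\gamma$. Substituting and summing over $I$, we get
\[
\Psi(\beta,\gamma;F)=\sum_{\substack{S,S'\subset F\\ S\cap S'=\varnothing}}
x_1^{|S|}y_1^{|S'|}\,\Phi(\beta\sm S;F\sm S)_x\,\Phi(\gamma\sm S';F\sm S')_y\ge0.
\]
In the situation of the second statement, the quadratic relation gives
$\Psi(\beta,\gamma;F)=\Psi(\beta_1\beta_2,\gamma;F)+\xi\Psi(\beta_1s_i\beta_2,\gamma;F)$.
\end{proof}

\section{Structure constants}

For any partition $\pi$ and $m\ge0$ define $\Psi(\pi,m)$ by either of the
equivalent formulae
\begin{align}
\Psi(\pi,m)&=\sum_i\binom mi(-x_1y_1)^i\,\delta(\pi\cup1^{m-i}),\label{psi}\\
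\delta(\pi\cup1^m)&=\sum_i\binom mi(x_1y_1)^i\,\Psi(\pi,m-i).\label{inv}
\end{align}
Let $n=|\pi|+m$, and let $\al$ be a rearrangement of $\pi\cup1^m$. Let $E$ be
the set of positions occupied by the $m$ added parts, and $F(w)$ the set of
fixed points of $w$ in $E$. In the arguments of $\Psi$, the symbols $T_\al$ and
$T_w$ stand for reduced words; their choice does not matter.

\begin{proposition}\label{pos}
$\displaystyle\Psi(\pi,m)=\sum_{w\in\Sy_n}\Psi\bigl(T_\al T_w,\,T_{w^{-1}};\,F(w)\bigr)\ge0$.
\end{proposition}

\begin{proof}
Fix $I\subset E$. Erasing $I$ is a bijection from the permutations fixing $I$
pointwise onto $\Sy_{n-|I|}$. It commutes with inversion. It takes reduced words
to reduced words, since these are the words in which any two strands cross at
most once. By \eqref{delta}, the terms of the sum that correspond to $I$
therefore add up to $(-x_1y_1)^{|I|}\delta(\pi\cup1^{m-|I|})$. The inequality
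follows from Lemma \ref{two}.
\end{proof}

Denote by $f^\sharp$ the result of the substitution $x_1\mapsto1+x_1$,
$y_1\mapsto1+y_1$ in $f$.

\begin{proposition}\label{gen}
There is a unique family $g^\rho_{\si,\tau}$ such that \eqref{conv} holds for
all $n$. For $\rho=\nu\cup1^m$ with $\nu$ proper, it is given by
\begin{equation}\label{G}
\sum_{\si,\tau}g^\rho_{\si,\tau}\,x_\si y_\tau
=\sum_i\binom mi(x_1+y_1+x_1y_1)^i\,\Psi(\nu,m-i)^\sharp.
\end{equation}
In particular, $g^\rho_{\si,\tau}\in\mathbb N[\xi]$.
\end{proposition}

\begin{proof}
Denote the left-hand side of \eqref{G} by $G(\rho)$, and let $n=|\rho|$. By
\eqref{defA}, the coefficient of $\Gamma_\rho$ in $A_{\si;n}A_{\tau;n}$ is the
coefficient of $x_\si y_\tau$ in $\delta(\rho)^\sharp$. So \eqref{conv} is
equivalent to the system
\[
\delta(\nu\cup1^m)^\sharp=\sum_j\binom mj\,G(\nu\cup1^j),
\]
which is unitriangular. Since $(x_1y_1)^\sharp=1+(x_1+y_1+x_1y_1)$, formula
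\eqref{inv} shows that \eqref{G} is its solution.
\end{proof}

Setting $x_1=y_1=0$ in \eqref{G}, we see that for proper $\si,\tau$
\begin{equation}\label{coef}
g^\rho_{\si,\tau}\ \text{ is the coefficient of }\
x_\si x_1^{|\rho|-|\si|}\,y_\tau y_1^{|\rho|-|\tau|}\ \text{ in }\ \Psi(\nu,m),
\end{equation}
and that it is zero if $|\rho|<\max(|\si|,|\tau|)$.

\begin{lemma}\label{red}
{\rm a)} If admissibility is necessary for $g^\rho_{\si,\tau}\ne0$ whenever
$\si,\tau$ are proper, then it is necessary for all $\si,\tau$.

{\rm b)} The same holds with ``sufficient'' in place of ``necessary''.
\end{lemma}

\begin{proof}
Let $a=m_1(\si)$, $b=m_1(\tau)$, $\rho=\nu\cup1^m$ and $n=|\rho|$. By \eqref{G}
and \eqref{coef},
\begin{equation}\label{K}
g^\rho_{\si,\tau}=\sum_i\binom mi K_i\;g^{\nu\cup1^{m-i}}_{\bar\si,\bar\tau}.
\end{equation}
Here $0\le i\le m$, $n-i\ge\max(|\bar\si|,|\bar\tau|)$, and $K_i$ is the
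coefficient of $x^ay^b$ in
\[
(x+y+xy)^i(1+x)^{n-i-|\bar\si|}(1+y)^{n-i-|\bar\tau|}.
\]

a) If $K_i\neq0$, then $i\le a+b$ and $n\ge\max(|\si|,|\tau|)$. If also
$(\bar\si,\bar\tau,\nu\cup1^{m-i})$ is admissible, then
$r(\rho)\le d(\rho)-i\le r(\si)+r(\tau)$, and the second line of \eqref{adm}
holds. So $(\si,\tau,\rho)$ is admissible.

b) Let $(\si,\tau,\rho)$ be admissible, and take
$i=\max(0,\,d(\rho)-r(\si)-r(\tau))$. Then $i\le m$ and $i\le a+b$. The number
$n-i$ equals $n$ or $\rho'_2+r(\si)+r(\tau)$. In both cases it is at least
$|\bar\si|=\si'_2+r(\si)$, and likewise at least $|\bar\tau|$. So
$(\bar\si,\bar\tau,\nu\cup1^{m-i})$ is admissible. The monomial
$x^{\min(a,i)}y^{\min(b,i)}$ occurs in $(x+y+xy)^i$. Also
$a-\min(a,i)\le n-i-|\bar\si|$, and similarly for $b$. Hence $K_i>0$, and all
terms of \eqref{K} are non-negative.
\end{proof}

\section{Multiplication by the class of transpositions}

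Let $L_1=1$ and $L_{i+1}=T_iL_iT_i$ be the Jucys--Murphy elements. Recall that
$L_i$ commutes with $T_j$ for $j\ne i-1,i$, and that
\[
L_1+\dots+L_n=n+\xi\sum_{i<j}T_{(i\,j)}
\]
is central. Pairing with the elements $T_\rho$ shows that the last sum is
$\Gamma_{(2);n}$. For $h\in H_m$ and $k\ge1$ put
\[
\Delta[h]=[h(L_1+\dots+L_m)],\qquad
D_k[h]=[h\,L_{m+1}T_{m+1}\cdots T_{m+k-1}].
\]
The factors following $h$ commute with $H_m$, so these are well defined
operators on $\mathbb Z[\xi][x_1,x_2,\dots]$. We have $\Delta1=0$ and
$D_k1=x_k$. Up to normalization, the $D_k$ are specializations of the operators
of \cite{GHT}, and they are familiar in skein theory \cite{MS}. We derive the
relations we need directly.

\begin{lemma}\label{comm}
Regard $x_a$ as a multiplication operator. Then
\begin{align}
D_kx_1&=x_1D_k+\xi D_{k+1},\label{c1}\\
\Delta x_a&=x_a\Delta+aD_a+\xi\sum_{i=1}^{a-1}(a-i)D_{a-i}\,x_i,\label{c2}\\
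D_kx_a&=x_aD_k+\xi aD_{a+k}+\xi^2\sum_{i=1}^{a-1}(a-i)D_{a+k-i}\,x_i.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $h\in H_m$, $L=L_{m+1}$ and $c=T_{m+1}\cdots T_{m+k}$. Then
\[
D_k(x_1[h])=[hT_{m+1}Lc]=[hLcT_{m+1}].
\]
For $m<i<m+k$ we have $cT_i=T_{i+1}c$, and $T_{i+1}$ commutes with $hL$. Hence
$[hLcT_i]=[hLcT_{i+1}]$, and $D_k(x_1[h])=[hLcT_{m+k}]$. The quadratic relation
for $T_{m+k}$ now gives \eqref{c1}.

Next let $c=T_{m+1}\cdots T_{m+a-1}$ and $M_i=[hL_{m+i}c]=[hcL_{m+i}]$. Then
\[
\Delta(x_a[h])=x_a\Delta[h]+M_1+\dots+M_a,\qquad M_1=D_a[h].
\]
For $1\le i<a$ write $c=c'T_{m+i}c''$. From
$L_{m+i+1}T_{m+i}=T_{m+i}L_{m+i}+\xi L_{m+i+1}$ we get
\[
L_{m+i+1}c=cL_{m+i}+\xi c'L_{m+i+1}c''.
\]
So $M_{i+1}=M_i+\xi D_{a-i}(x_i[h])$, which proves \eqref{c2}.

For an operator $U$ put $\partial U=Ux_1-x_1U$. By \eqref{c1} and \eqref{c2},
$\partial^k\Delta=\xi^{k-1}D_k$. Applying $\partial^k$ to \eqref{c2} and
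dividing by $\xi^{k-1}$, we obtain \eqref{c3}.
\end{proof}

\begin{corollary}\label{supp}
$D_kx_\rho\ge0$. A monomial $x_\la$ with $|\la|=|\rho|+k$ occurs in $D_kx_\rho$
if and only if $\la$ is obtained from a partition $\kappa\subset\rho$ by
adjoining one part. The monomials of $\Delta x_\rho$ are also of this form, with
$|\la|=|\rho|$.
\end{corollary}

\begin{proof}
Induction on $a$ in \eqref{c3} gives
$D_kx_a=\sum_{j=0}^ab_{a,j}\,x_{a-j}D_{k+j}$, where $x_0=1$ and all $b_{a,j}$
are non-zero elements of $\mathbb N[\xi]$. Move $D_k$ past the factors of
$x_\rho$ and use $D_k1=x_k$. The statement about $\Delta$ then follows from
\eqref{c2}.
\end{proof}

\begin{proposition}\label{nec}
If $\si,\tau$ are proper and $g^\rho_{\si,\tau}\ne0$, then $(\si,\tau,\rho)$ is
admissible.
\end{proposition}

\begin{proof}
Let $\nu$ be proper and $n=|\nu|+m$. Then $\xi\,c^\nu_{\si,(2)}(n)$ is the
coefficient of $x_\si x_1^{n-|\si|}$ in
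\[
(\Delta-n)\,x_1^mx_\nu
=\sum_j\binom mj x_1^{m-j}(\partial^j\Delta)x_\nu-n\,x_1^mx_\nu .
\]
Suppose that the $j$-th summand contributes. By Corollary \ref{supp}, some
partition $\la$ of $|\nu|+j$ with $\bar\la=\si$ satisfies $\la'_i\le\nu'_i+1$ for
all $i\ge1$. For $i=1$ this reads $j\le r(\si)+1-r(\nu)$. The last term
contributes only when $\si=\nu$. Thus $c^\nu_{\si,(2)}(n)$ vanishes unless
\[
r(\nu)\le r(\si)+1\quad\text{and}\quad\si'_i\le\nu'_i+1\ \ (i\ge2),
\]
and at $\xi=1$ it is $O(n^{r(\si)+1-r(\nu)})$.

Let $r=r(\tau)$. The coefficients of $\Gamma_{(2);n}^{\,r}$ in the basis
$\Gamma_\la$ lie in $\mathbb N[\xi]$. For $n\ge|\tau|$, the coefficient of
$\Gamma_{\tau;n}$ has a positive constant term, because a permutation of this
type is a product of $r$ transpositions. Hence
\[
c^\nu_{\si,\tau}(n)\le\sum\ \prod_{k=1}^r c^{\nu^k}_{\nu^{k-1},(2)}(n),
\]
where the sum is over sequences $\si=\nu^0,\nu^1,\dots,\nu^r=\nu$ of proper
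partitions. A non-zero term has $r(\nu^k)\le r(\si)+k$, so all non-zero terms
lie in a finite set independent of $n$. It follows that $c^\nu_{\si,\tau}(n)$
vanishes unless $\si'_i\le\nu'_i+r(\tau)$ for $i\ge2$, and that at $\xi=1$ it is
$O(n^{r(\si)+r(\tau)-r(\nu)})$.

All terms of \eqref{newton} are non-negative. So if $\rho=\nu\cup1^j$ and
$g^\rho_{\si,\tau}\ne0$, then $\si'_i\le\rho'_i+r(\tau)$ for $i\ge2$, and
$d(\rho)=r(\nu)+j\le r(\si)+r(\tau)$. The remaining conditions follow from the
symmetry between $\si$ and $\tau$ and from \eqref{coef}.
\end{proof}

\section{Adding two strands}

Let $\pi,m,\al,E$ be as in Proposition \ref{pos}, with $n\ge2$. Delete the
positions $1$ and $n$. This shortens the first and the last block of $\al$ by
one, or the only block by two. We obtain a composition $\tilde\al$ of $n-2$,
which consists of $\tilde m=|E\sm\{1,n\}|$ marked parts equal to $1$ and of the
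parts of a partition $\tilde\pi$. Write $D^x_k$ and $D^y_k$ for $D_k$ acting on
the first and on the second set of variables.

\begin{lemma}\label{add}
For every $l$ with $0\le l\le\tilde m$ there is $c\ge0$ such that
\[
\Psi(\pi,m)\ge\xi^c\,D^x_{2+l}D^y_2\bigl(y_1^l\,\Psi(\tilde\pi,\tilde m-l)\bigr).
\]
\end{lemma}

\begin{proof}
Let $H'\cong H_{n-2}$ be the subalgebra acting on the positions $2,\dots,n-1$.
We claim that
\begin{equation}\label{D2}
[hT_{(1\,n)}]=D_2[h]\qquad(h\in H'),
\end{equation}
where the bracket on the right is taken in $H_{n-2}$. Indeed,
$T_{(1\,n)}=uT_{n-1}u^*$ with $u=T_1\cdots T_{n-2}$ and $u^*=T_{n-2}\cdots T_1$.
We have $hu=uh_0$, where $h_0$ is the copy of $h$ on the positions
$1,\dots,n-2$. Also $u^*u=L_{n-1}$. So $[hT_{(1\,n)}]=[h_0L_{n-1}T_{n-1}]$.

In Proposition \ref{pos} keep only the terms with $w=(1\,n)w'$, where $w'$
permutes $2,\dots,n-1$. For these, $T_w=T_{w'}T_{(1\,n)}$ and
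$T_{w^{-1}}=T_{w'^{-1}}T_{(1\,n)}$. Write
$T_\al=T_1^{\epsilon}\,T_{\tilde\al}\,T_{n-1}^{\epsilon'}$ with
$T_{\tilde\al}\in H'$ and $\epsilon,\epsilon'\in\{0,1\}$.

If $\epsilon=1$, shift the letter $s_1$ cyclically to the end of the word
$T_\al T_w$, and choose a reduced word of $w$ ending with $s_1$. The positions
$1,2$ are not in $E$, so the resulting pair of crossings involves no marked
strand. By Lemma \ref{two}, we may drop $T_1^\epsilon$ at the cost of a factor
$\xi$. We drop $T_{n-1}^{\epsilon'}$ in the same way, using a reduced word of $w$
beginning with $s_{n-1}$.

Put $P=x_1y_1$ and $U=D^x_2D^y_2$. Apply \eqref{D2} after erasing any set of
marked strands, and sum over $w'$ as in Proposition \ref{pos}. This gives
\begin{align*}
\Psi(\pi,m)&\ge\xi^{\epsilon+\epsilon'}\sum_i\binom{\tilde m}i(-P)^i\,U\,
\delta(\tilde\pi\cup1^{\tilde m-i})\\
&=\xi^{\epsilon+\epsilon'}\sum_l\binom{\tilde m}l\,U_l\,\Psi(\tilde\pi,\tilde m-l).
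\end{align*}
Here we used \eqref{inv} and set $U_0=U$, $U_{l+1}=U_lP-PU_l$. By \eqref{c1},
\[
D^x_aD^y_b\,P-P\,D^x_aD^y_b=\xi\,D^x_{a+1}D^y_b\,y_1+\xi\,x_1D^x_aD^y_{b+1}.
\]
Hence $U_l$ is a sum of operators preserving non-negativity, and one of them is
$\xi^lD^x_{2+l}D^y_2\,y_1^l$.
\end{proof}

\begin{proposition}\label{suff}
Let $\la,\mu$ be partitions of $n=|\pi|+m$, and let
$r=\min(r(\mu),\lfloor n/2\rfloor)$. Suppose that $r(\la)\ge r$, and that
$\kappa=(\la_{r+1},\la_{r+2},\dots)$ is contained in $\pi$. Then $x_\la y_\mu$
occurs in $\Psi(\pi,m)$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $r=0$, then $\mu=(1^n)$, $\la=\pi$ and $m=0$. The
monomial comes from the term $w=e$ of \eqref{delta}.

Let $r\ge1$. We have $\la_1+\dots+\la_r\ge2r$: this is clear if $\la_r\ge2$, the
sum is $r(\la)+r$ if $\la_r=1$, and it is $n$ if $\la_r=0$. Put
$\rho=\pi\cup1^m$, with the marked rows last. The skew diagram $\rho/\kappa$ has
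at least $2r$ boxes.

\emph{Case 1: $\rho/\kappa$ lies in one row, and $\rho$ has another row.} Then
$m=0$, since a marked row would be a row of $\rho/\kappa$ with one box. The other
row, of length $k$ say, is also a row of $\kappa$. We have $\kappa\ne(1)$, since
otherwise $\rho=(1^n)$ and $\rho/\kappa$ would meet two rows. So $|\kappa|\ge2$
and $n\ge2r+2$, whence $r=r(\mu)$ and $|\bar\mu|\le2r\le n-k$.

Remove this row from $\pi$ and from the tail $\kappa$ of $\la$, and remove $k$
parts equal to $1$ from $\mu$. The new partitions $\pi^-,\la^-,\mu^-$ satisfy the
hypotheses with the same $r$, because the first $r$ parts of $\la$ are
unchanged. Restricting the sum \eqref{delta} to $w\in\Sy_{n-k}$ gives
$\delta(\pi)\ge x_ky_1^k\,\delta(\pi^-)$, and the induction hypothesis applies.

\emph{Case 2: $\rho/\kappa$ meets two rows, or $\rho$ has only one row.} Choose
$\al$ with these two rows as its first and last blocks, or put $\al=(n)$,
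respectively. The passage to $\tilde\al$ removes two boxes of $\rho/\kappa$, so
$\kappa\subset\tilde\pi$.

Suppose that $r=1$. Then either $\mu=(2,1^{n-2})$, or $n=3$ and $\mu=(3)$. In
both cases $y_\mu$ occurs in $D^y_2y_1^{n-2}$. By Corollary \ref{supp}, $x_\la$
occurs in $D^x_{2+\tilde m}x_{\tilde\pi}$. Since
$\Psi(\tilde\pi,0)\ge x_{\tilde\pi}y_1^{|\tilde\pi|}$, it remains to apply Lemma
\ref{add} with $l=\tilde m$.

Suppose that $r\ge2$, so that $n\ge4$. Put
\[
\tilde\la=(\la_1+\la_2-2,\la_3,\dots),\qquad
\tilde\mu=(\mu_1+\mu_2-2,\mu_3,\dots).
\]
These are partitions of $n-2$, since $\la_1,\mu_1\ge2$. We have
$r(\tilde\la)=\min(r(\la)-1,\,n-3)$, and likewise for $\mu$. As
$n-3\ge\lfloor n/2\rfloor-1$, the data $\tilde\pi,\tilde m,\tilde\la,\tilde\mu$
satisfy the hypotheses with $r-1$ in place of $r$ and with the same $\kappa$. So
$x_{\tilde\la}y_{\tilde\mu}$ occurs in $\Psi(\tilde\pi,\tilde m)$. Since
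$(\la_2,\la_3,\dots)\subset\tilde\la$, the monomial $x_\la$ occurs in
$D^x_2x_{\tilde\la}$. Likewise $y_\mu$ occurs in $D^y_2y_{\tilde\mu}$. Apply
Lemma \ref{add} with $l=0$.
\end{proof}

\section{Convolutions of conjugacy classes in Hecke algebras}

\begin{theorem}\label{main}
{\rm a)} There are unique polynomials $g^\rho_{\si,\tau}(\xi)$ such that, for
every $n$,
\[
A_{\si;n}\,A_{\tau;n}=\sum_\rho g^\rho_{\si,\tau}(\xi)\,A_{\rho;n}.
\]
Their coefficients are non-negative integers, and their constant terms are the
Ivanov--Kerov structure constants.

{\rm b)} $g^\rho_{\si,\tau}\ne0$ if and only if the inequalities \eqref{adm} hold.

{\rm c)} Put $u_j=\max(0,\ \si'_j-r(\tau),\ \tau'_j-r(\si))$. The set of
partitions indexing the non-zero summands is stable from
\[
n=d(\si)+d(\tau)+r(\si)+r(\tau)-\sum_{j\ge3}u_j
\]
onwards, and from no smaller value of $n$.
\end{theorem}

\begin{proof}
a) This is Proposition \ref{gen}. The statement about the constant terms follows
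from the uniqueness at $\xi=0$ \cite[Proposition 7.2]{IK}.

b) By Lemma \ref{red} we may assume that $\si,\tau$ are proper. Necessity is
Proposition \ref{nec}. Let $(\si,\tau,\rho)$ be admissible; by symmetry, assume
that $r(\tau)\le r(\si)$. Put
\[
n=|\rho|,\quad\pi=\bar\rho,\quad m=m_1(\rho),\quad
\la=\si\cup1^{n-|\si|},\quad\mu=\tau\cup1^{n-|\tau|}.
\]
By \eqref{coef}, it suffices to check the hypotheses of Proposition \ref{suff}.
Clearly $r(\la)\ge r$. If $r<r(\tau)$, then $r=\lfloor n/2\rfloor$ and
$\ell(\la)=n-r(\si)\le r$, so $\kappa$ is empty. If $r=r(\tau)$, we need
$\la'_j-r\le\pi'_j$ for all $j\ge1$. For $j\ge2$ this is a part of \eqref{adm}.
For $j=1$ we have
\[
\la'_1-r=n-r(\si)-r(\tau)\le n-d(\rho)=\pi'_1.
\]

c) We must find the largest $|\rho|$ in an admissible triple. We have
$|\rho|=d(\rho)+\rho'_2$, and
\[
\rho'_2=r(\rho)-\sum_{j\ge3}\rho'_j\le v:=r(\si)+r(\tau)-\sum_{j\ge3}u_j .
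\]
This gives the upper bound. The triple $(\si,\tau,\si\cup\tau)$ is admissible, so
$v\ge\si'_2+\tau'_2\ge u_2\ge u_3\ge\cdots$. Hence there is a partition $\rho$
with $\rho'_2=v$, $\rho'_j=u_j$ for $j\ge3$, and
$m_1(\rho)=m_1(\si)+m_1(\tau)$. It is admissible and attains the bound.
\end{proof}

We return to the basis $\Gamma_\la$.

\begin{proposition}\label{deg}
Let $\si,\tau,\nu$ be proper. The polynomial $c^\nu_{\si,\tau}(n)$ is non-zero if
and only if $r(\nu)\le r(\si)+r(\tau)$ and
\[
\si'_j\le\nu'_j+r(\tau),\qquad\tau'_j\le\nu'_j+r(\si)\qquad(j\ge2).
\]
In this case its degree in $n$ is exactly $r(\si)+r(\tau)-r(\nu)$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, the conditions are necessary, and \eqref{newton} has no
terms with $j>j_0:=r(\si)+r(\tau)-r(\nu)$. If the conditions hold, then
\begin{equation}\label{size}
|\nu|+j_0=\nu'_2+r(\si)+r(\tau)\ge\max(|\si|,|\tau|),
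\end{equation}
so $(\si,\tau,\nu\cup1^{j_0})$ is admissible.
\end{proof}

\begin{proposition}\label{fixed}
Let $\la,\mu,\rho\vdash n$. The element $\Gamma_\rho$ occurs in
$\Gamma_\la\Gamma_\mu$ if and only if
\[
\la_{i+r(\mu)}\le\rho_i\quad\text{and}\quad\mu_{i+r(\la)}\le\rho_i
\qquad\text{for all }i\ge1.
\]
\end{proposition}

\begin{proof}
The inequalities say that $\la'_j\le\rho'_j+r(\mu)$ and
$\mu'_j\le\rho'_j+r(\la)$ for all $j\ge1$. For $j=1$ both read
$r(\rho)\le r(\la)+r(\mu)$. So they are the conditions of Proposition \ref{deg}
for $\si=\bar\la$, $\tau=\bar\mu$, $\nu=\bar\rho$, and they are necessary. If
they hold, the term $j=\min(m_1(\rho),j_0)$ of \eqref{newton} is non-zero, by
\eqref{size} and Theorem \ref{main}.
\end{proof}

\begin{remark}
A non-zero element of $\mathbb N[\xi]$ is positive at every real $\xi>0$, so
these criteria hold for each such value. They fail at $\xi=0$: in $\Sy_4$, a
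product of two permutations of type $(2,2)$ is never a $3$-cycle. At $\xi=0$ the
question is the Hurwitz existence problem for possibly disconnected coverings
with three branch points, which we do not solve.
\end{remark}

\section{The algebra of conjugacy classes and Macdonald polynomials}

Let $\tilde H_\la[X]$ be the modified Macdonald polynomials with parameters
$q,t$, and put $B_\la=\sum_{(i,j)\in\la}q^{j-1}t^{i-1}$. We use plethystic
notation. Write $\tilde H_\la$ as a polynomial in the elementary symmetric
functions, and substitute $1+e_1$ for $e_1$. Let $a_\si(\la)$ be the coefficient
of $e_\si$ in the result.

The function $a_\si$ vanishes on partitions of size less than $|\si|$. The
$a_\si$ with $|\si|=n$ form a basis of the functions on partitions of $n$. Hence
there are unique $g^\rho_{\si,\tau}(q,t)\in\mathbb Q(q,t)$ such that
\[
a_\si a_\tau=\sum_\rho g^\rho_{\si,\tau}(q,t)\,a_\rho .
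\]
For $|\si|=|\tau|=|\rho|$ these are the matrix elements, in the elementary
basis, of the super nabla operator of \cite{BHIR}. Macdonald analogues of the
Ivanov--Kerov algebra in other bases are studied in \cite{BD,Th}. The link
between the centre of $H_n$ and symmetric functions used in part a) below goes
back to \cite{La,WW}.

\begin{theorem}\label{mac}
{\rm a)} $g^\rho_{\si,\tau}(q,t)$ is regular along the curve $t=q^{-1}$. With
$\xi=q^{1/2}-q^{-1/2}$,
\[
g^\rho_{\si,\tau}(q,q^{-1})=\xi^{\,r(\si)+r(\tau)-r(\rho)}\,g^\rho_{\si,\tau}(\xi).
\]

{\rm b)} The $a_\rho$ form a basis of the polynomial algebra over
$\mathbb Q(q,t)$ generated by the functions $|\la|$ and $p_k[B_\la]$, $k\ge1$.

{\rm c)} $g^\rho_{\si,\tau}(q,t)\ne0$ if and only if the inequalities \eqref{adm}
hold.
\end{theorem}

The proof uses the following known facts.
\begin{enumerate}
\item[(M1)] $\tilde H_\la[1]=1$. At $t=q^{-1}$, the function $\tilde H_\la[X]$ is
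regular and proportional to $s_\la[X/(1-q)]$ \cite{Ma,GHT}.
\item[(M2)] For each partition $\gamma$ there is a symmetric function $f_\gamma$
of degree at most $|\gamma|$ such that, for all $\la$, the coefficient of
$e_\gamma[Y]$ in $\tilde H_\la[1+Y]$ is $f_\gamma[B_\la]$
\cite[Theorem I.2]{GHT}.
\item[(M3)] For each $s\ge1$, the operator $E_s$ with eigenvalue
$e_s[(1-t)^{-1}-(1-q)B_\la]$ on $\tilde H_\la$ sends $f$ to the constant term in
$z_1,\dots,z_s$ of
\[
\omega_s(z)\prod_{i=1}^s\Bigl(\sum_{k\ge0}(-z_i)^ke_k[X]\Bigr)\,
f\bigl[X+(1-q)(1-t)(z_1^{-1}+\dots+z_s^{-1})\bigr],
\]
where $\omega_s(z)$ is a Laurent series not involving $X$. This is the free field
realization of the Macdonald operators \cite{Sh,FHHSY}, written for the modified
polynomials.
\item[(R)] If $\xi=v-v^{-1}$, the irreducible characters of $H_n$ satisfy
\cite{Ra}
\[
\sum_\la\chi^\la(T_\mu)s_\la[Z]=\prod_i\xi^{-1}h_{\mu_i}[(v-v^{-1})Z].
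\]
\end{enumerate}

\begin{proof}
a) Let $q=v^2$ and $X=(1-q)Z$. Then
\[
\xi^{-1}h_k[(v-v^{-1})Z]=(-v\xi)^{-k}\,\xi^{k-1}e_k[X].
\]
By (R), the substitution $x_k\mapsto\xi^{k-1}e_k[X]$ takes $[h]$ to a fixed
non-zero multiple of $\sum_\la\chi^\la(h)s_\la[X/(1-q)]$. Let $z_\la$ be the
central idempotent of $\chi^\la$, and $\omega_\la$ the central character. Then
$[z_\la]=\tr(z_\la)\sum_\mu\omega_\la(\Gamma_\mu)x_\mu$. By (M1), at $t=q^{-1}$
\[
\tilde H_\la=\sum_{\mu\vdash n}\xi^{r(\mu)}\omega_\la(\Gamma_\mu)\,e_\mu ,
\]
since the two sides are proportional and both have coefficient $1$ at $e_1^n$.
So $a_\si(\la)$ specializes to $\xi^{r(\si)}\omega_\la(A_{\si;n})$. The square
matrices $(a_\mu(\la))_{\la,\mu\vdash n}$ remain invertible at $t=q^{-1}$, and
a) follows.

b) Let $\mathcal F_s$ be the span of the functions $|\la|^j\,p_\gamma[B_\la]$
with $j+|\gamma|\le s$. Put
\[
U_k=\frac{e_k[1+Y]}{e_1[1+Y]^k}=\frac{e_{k-1}[Y]+e_k[Y]}{(1+e_1[Y])^k}
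\qquad(k\ge2).
\]
By homogeneity of $\tilde H_\la$,
\[
(1+e_1[Y])^{-|\la|}\,\tilde H_\la[1+Y]
=\sum_{\nu\ \mathrm{proper}}a_\nu(\la)\prod_iU_{\nu_i}.
\]
The product on the right is $\prod_ie_{\nu_i-1}[Y]$ plus terms of degree greater
than $r(\nu)$. By triangularity, $a_\nu(\la)$ is a linear combination,
independent of $\la$, of the coefficients of degree at most $r(\nu)$ on the left.
By (M2), these lie in $\mathcal F_{r(\nu)}$. Since
$a_\rho(\la)=\binom{|\la|-|\bar\rho|}{m_1(\rho)}a_{\bar\rho}(\la)$, we get
$a_\rho\in\mathcal F_{d(\rho)}$.

The $a_\rho$ are linearly independent. The number of $\rho$ with $d(\rho)\le s$
equals the number of pairs $(j,\gamma)$ with $j+|\gamma|\le s$. So both families
are bases of $\mathcal F_s$, which proves b).

c) Sufficiency follows from a) and Theorem \ref{main}. For necessity, note that
the $a_\si$ satisfy the analogue of \eqref{defA} on partitions of $n$. Therefore
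\eqref{newton}, \eqref{G}, \eqref{coef} and Lemma \ref{red}\,a), none of which
uses positivity, hold for $g^\rho_{\si,\tau}(q,t)$. So we may assume that
$\si,\tau$ are proper. The first line of \eqref{adm} then follows from
\eqref{coef} and from
$\mathcal F_{r(\si)}\mathcal F_{r(\tau)}\subset\mathcal F_{r(\si)+r(\tau)}$.

Fix $n$, and let $W$ be the operator with eigenvalues $a_\tau(\la)$ on the
$\tilde H_\la$, $\la\vdash n$. The coefficient of $e_\mu$ in $We_\rho$ is the
two-parameter structure constant $c^{\bar\rho}_{\bar\mu,\tau}(n)$. The eigenvalue
of $E_s$ is $e_s[(q-1)B_\la]$ plus terms of lower degree, and the
$e_s[(q-1)X]$ generate the algebra of symmetric functions. As
$a_\tau\in\mathcal F_{r(\tau)}$, the operator $W$ is a linear combination of
products $E_{s_1}E_{s_2}\cdots$ with $s_1+s_2+\dots\le r(\tau)$.

By (M3), $E_se_\rho$ is a combination of products $e_\kappa e_{k_1}\cdots e_{k_s}$
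with $\kappa\subset\rho$. So $E_s$ increases the number of parts $\ge j$ by at
most $s$. Thus if $\nu$ is proper and $\si'_j>\nu'_j+r(\tau)$ for some $j\ge2$,
then $c^\nu_{\si,\tau}(n)=0$ for all $n$. By \eqref{newton},
$g^{\nu\cup1^i}_{\si,\tau}(q,t)=0$ for all $i$. Interchanging $\si$ and $\tau$
completes the proof.
\end{proof}

\begin{remark}\label{open}
By Theorems \ref{main} and \ref{mac}, every non-zero $g^\rho_{\si,\tau}(q,t)$ is
positive on the curve $qt=1$, $q>1$. It is natural to ask whether
$g^\rho_{\si,\tau}(q,t)\ge0$ in the whole region $q^{-1}\le t\le1$. We have not
proved this. For $q=t^{-\al}$ and $t\to1$, the functions $(1-t)^{-r(\si)}a_\si$
tend to the Jack characters, whose structure constants are polynomials in $\al$
\cite{DF}. A positive answer would therefore imply their non-negativity for
$\al\ge1$. This is a weak form of the conjectures of Goulden--Jackson \cite{GJ}
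and \'Sniady \cite{Sn}, which are not settled here.
\end{remark}

\section{Filtrations}

Following \cite[\S10]{IK}, we call a function
$\theta(\rho)=\sum_i\gamma_{\rho_i}$ with non-negative integers $\gamma_k$ an
\emph{additive filtration} if $\theta(\rho)\le\theta(\si)+\theta(\tau)$ whenever
$g^\rho_{\si,\tau}\ne0$. Ivanov and Kerov ask for a description of the
filtrations at $\xi=0$. There $r$ is the Cayley filtration, and $d$ was found by
F\'eray \cite{Fe}. We do not answer their question, but for the constants
$g^\rho_{\si,\tau}(\xi)$ and $g^\rho_{\si,\tau}(q,t)$ the list is complete.

\begin{proposition}
The additive filtrations are exactly the functions $\theta=a\,r+b\,d$ with
$a,b\in\mathbb N$.
\end{proposition}

\begin{proof}
These functions are filtrations by \eqref{adm}. Conversely, let $k,l\ge2$. Let
$\si$ consist of $l-1$ parts equal to $k$, and $\rho$ of $2(k-1)$ parts equal to
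$l$. Then $r(\rho)=d(\rho)=2r(\si)$, and $(\si,\si,\rho)$ is admissible. Hence
$(k-1)\gamma_l\le(l-1)\gamma_k$. By symmetry equality holds, so
$\gamma_k=(k-1)\gamma_2$. The triple $((2),(2),(1^2))$ gives
$\gamma_1\le\gamma_2$. Thus $\theta=(\gamma_2-\gamma_1)r+\gamma_1d$.
\end{proof}

\section{Examples of convolutions}

We omit the index $n$. Lemma \ref{comm} gives
\[
A_{(2)}A_{(2)}=(2+\xi^2)A_{(2^2)}+(3+\xi^2)A_{(3)}+\xi A_{(21)}+\xi A_{(2)}+A_{(1^2)}
\]
and
\begin{align*}
A_{(3)}A_{(2)}={}&(1+\xi^2)^2A_{(32)}+(2+\xi^2)^2A_{(4)}+\xi^4A_{(2^3)}\\
&+(2\xi+\xi^3)A_{(31)}+(4\xi+\xi^3)A_{(3)}+\xi^3A_{(2^21)}+(4\xi+2\xi^3)A_{(2^2)}\\
&+\xi^2A_{(21^2)}+(2+\xi^2)A_{(21)}+\xi A_{(1^3)}.
\end{align*}
As \eqref{adm} predicts, the ten terms of the second product are indexed by all
$\rho$ with $|\rho|\ge3$ and $d(\rho)\le3$. For $n=4$ and $n=5$ both formulae
agree with the tables in \cite{FW}. At $\xi=0$ the second one becomes
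$A_{(3)}A_{(2)}=A_{(32)}+4A_{(4)}+2A_{(21)}$, in agreement with
\cite[\S11]{IK}. The term $\xi^4A_{(2^3)}$ shows that the bound
$|\rho|\le|\si|+|\tau|$ for symmetric groups fails for Hecke algebras. This
product becomes stable at $n=6$, the value given by Theorem \ref{main}\,c).

\end{document}
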